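\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ecn}{ecn}

\title{Products of conjugacy classes in finite unitary groups $GU(n,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of main results}

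\subsection{Introduction}
The \emph{class product problem} asks which tuples of conjugacy classes of a group have the identity in their product. Orevkov \cite[Theorem 1.3]{Or} solved it for $GU(3,q^2)$ and $GL(3,q)$. In the unitary case he found seven families of obstructions beyond the obvious ones, and he asked what they become in higher dimension.

This paper treats $GU(n,q^2)$ for every $n$. The classes are arbitrary: nothing is assumed about their Jordan forms, the relations between their eigenvalues, or the characteristic. Let $s(A)$ be the codimension of a largest eigenspace of $A$. We solve the problem for the classes of $A_1,\dots,A_m$ in three situations:
\begin{itemize}
\item $s(A_1)+\dots+s(A_m)\ge 2n$ and $q\ge q_0(n)$. Here the determinant is the only obstruction, and $2n$ is the exact threshold. With a logarithmic correction, the same holds for all $q$. These results also apply to $GL(n,q)$.
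\item $m=3$, $s(A_3)=1$, $n\ge3$ and $q>2$. The answer is an explicit condition on Jordan forms, which explains all of Orevkov's obstructions for unitary triples.
\item $m>n\ge4$ and $q\ge q_0(n)$. Exactly one family of obstructions remains.
\end{itemize}
The statements are in \S1.5. When $n=3$, every tuple of at least three non-scalar classes has $\sum s(A_i)\ge2n$, or is a triple with some $s(A_i)=1$, or has $m>n$. So each part of the unitary theorem of \cite{Or} is extended to all dimensions. We do not solve the problem for all tuples when $n\ge4$, and we do not compute $q_0(n)$.

Over $\mathbb C$, the inequality $\sum s(A_i)\ge2n$ is familiar from the Deligne--Simpson problem; see \cite{Ko}, and \cite{CBH,Shu1} for the solution of that problem. Complex character varieties have been studied by counting solutions in $GL(n,q)$, for generic eigenvalues in \cite{HLRV,Let} and for non-generic semisimple classes in \cite{Sc,Shu2}. We take from \cite{HLRV} the idea of comparing the orders of magnitude of the terms of the character sum by means of a star-shaped graph.

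For finite groups, Larsen and Tiep \cite{LT} proved that $|\chi(A)|/\chi(1)\le\chi(1)^{-\sigma s(A)/n}$ with a small absolute constant $\sigma>0$. This gives covering statements in which a large multiple of $n$ stands in place of $2n$. Bounds with the exponent $s(A)/n$, for suitable elements and with a factor depending on $n$, go back to \cite{BLST}. For recent results and counterexamples on products of two large classes of $GL(n,q)$, see \cite{She}. The range $m>n$ was studied for the linear groups in \cite{Lev,KN,Co}.

As in \cite{Or}, we use Burnside's formula. It says that $I\in A_1^G\cdots A_m^G$ if and only if the following sum is nonzero:
\begin{equation}\label{B}
\bar N=\sum_{\chi\in\Irr(G)}\frac{\chi(A_1)\cdots\chi(A_m)}{\chi(1)^{m-2}} .
\end{equation}

\subsection{Determinant relation and support}
If $I\in A_1^G\cdots A_m^G$, then
\begin{equation}\label{det}
\det A_1\cdots\det A_m=1 .
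\end{equation}
The number $s(A)=\min_{\lambda\in\bar\F_q}\rk(A-\lambda I)$ is called the \emph{support} of $A$. We write $s_i=s(A_i)$. A product of classes does not depend on the order of the factors. It is also unchanged if the $A_i$ are multiplied by central elements whose product is $I$.

\subsection{Ennola duality and the sign convention}
In \S1 and \S2 the group $G$ is $GU(n,q^2)$ or $GL(n,q)$, $n\ge2$. We put $Q=-q$ in the first case and $Q=q$ in the second. By the \emph{orbit} of $\lambda\in\bar\F_q^{\,*}$ we mean its orbit under $\lambda\mapsto\lambda^Q$. The group $\Omega=\{\lambda\mid\lambda^Q=\lambda\}$ has order $|Q-1|$. It is both the center of $G$ and the image of the determinant. The kernel of the determinant is denoted by $S$.

\subsection{Conjugacy classes}
A class of $G$ is determined by its Jordan form over $\bar\F_q$. An invertible Jordan form occurs if and only if it is invariant under $\lambda\mapsto\lambda^Q$ (see \cite{Wa}). In particular, in the unitary case any invariant division of the Jordan blocks comes from an orthogonal direct sum. We write $J_a(\lambda)$ for a Jordan block of size $a$.

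Let $c_j(A,\lambda)$ be the number of Jordan blocks of $A$ with eigenvalue $\lambda$ and size at least $j$. The pairs $(\lambda,j)$ with $c_j(A,\lambda)>0$ are the \emph{columns} of $A$, and $c_j(A,\lambda)$ is the \emph{length} of the column. The longest column has length $n-s(A)$.

We call $A$ \emph{elementary} if $\rk(A-I)=1$. The elementary matrices of determinant $\rho\in\Omega$ form one class $R(\rho)$, and $R(1)$ consists of the transvections. If $s(A)<n/2$, then the eigenvalue with the largest eigenspace lies in $\Omega$ and has at least $n-2s(A)$ blocks of size $1$. Hence for $n\ge3$ the classes of support $1$ are the $\mu R(\rho)$ with $\mu,\rho\in\Omega$.

\subsection{Statement of main results}

\begin{theorem}\label{T1}
For every $n\ge2$ there is $q_0(n)$ with the following property. Let $G$ be $GU(n,q^2)$ or $GL(n,q)$ with $q\ge q_0(n)$, and let $A_1,\dots,A_m\in G$ satisfy
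$$s(A_1)+\dots+s(A_m)\ge2n .$$
Then $A_1^G\cdots A_m^G$ is a whole coset of $S$. In particular, it contains $I$ if and only if \eqref{det} holds.
\end{theorem}

\begin{theorem}\label{T2}
The conclusion of Theorem \ref{T1} holds for all $n\ge2$ and all $q$ provided that
$$\sum_{i=1}^m\max\bigl(0,\;s(A_i)-2\log_q(4n)\bigr)\ge 2n+24 .$$
\end{theorem}

In the unitary case we call $\lambda$ \emph{odd} or \emph{even} according to the length of its orbit. Thus $\lambda$ is odd if and only if $\lambda$ and $\lambda^{-q}$ are conjugate over $\F_{q^2}$.

\begin{theorem}\label{T3}
Let $G=GU(n,q^2)$, $n\ge2$, $q>2$. Let $A,B\in G$ and $\rho=\det B/\det A$. Put $\eps_j(\lambda)=c_j(B,\lambda)-c_j(A,\lambda)$. Then $B\in A^GR(\rho)$ if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] $|\eps_j(\lambda)|\le1$ for all $\lambda$ and $j$.
\item[(b)] If $\lambda$ is odd and $\eps_j(\lambda)\ne0$, then the number of zeros among $\eps_1(\lambda),\dots,\eps_{j-1}(\lambda)$ is even.
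\item[(c)] If $A$ is semisimple and all its eigenvalues are odd, then $B$ is not conjugate to $A$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
For every $n\ge4$ there is $q_0(n)$ with the following property. Let $G=GU(n,q^2)$, $q\ge q_0(n)$. Let $A_1,\dots,A_m\in G$, $m>n$, be non-scalar and satisfy \eqref{det}. Then $I\notin A_1^G\cdots A_m^G$ if and only if $m=n+1$ and, after renumbering,
\begin{equation}\label{exc}
A_i\in\mu_iR(\rho)\quad(i\le n),\qquad A_{n+1}\in\mu_{n+1}R(1),\qquad \rho\ne1,\qquad \mu_1\cdots\mu_{n+1}\,\rho=1
\end{equation}
for some $\rho,\mu_1,\dots,\mu_{n+1}\in\Omega$.
\end{theorem}

\begin{remark}
The number $2n$ in Theorem \ref{T1} cannot be lowered for any $n$. Take $A\in GU(n,q^2)$ with $n$ distinct odd eigenvalues. By Theorem \ref{T3}(c), the product $A^G(A^{-1})^GR(1)$ does not contain $I$, and the supports add up to $2n-1$. The same example shows that the coefficient of $n$ in Theorem \ref{T2} is optimal.
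\end{remark}

\begin{remark}
Condition (a) is the classical interlacing condition for perturbations of rank one \cite{Th}. In \cite[Theorem 1.3]{Or}, the cases $(i)$, $(ii)$, $(v)$ and the triple $(3,2,2)$ of $(iv)$ are failures of (b). The case $(iii)$ and the triple $(4,4,2)$ of $(iv)$ are failures of (c). The case $(vii)$ is \eqref{exc} with $n=3$. By Theorem \ref{T4}, the case $(vi)$ has no analogue with $m>n\ge4$.
\end{remark}

\subsection{Covering numbers}
For a finite simple group $\Gamma$, let $\ecn(\Gamma)$ be the least $k$ such that every product of $k$ nontrivial classes equals $\Gamma$. The number $\cn(\Gamma)$ is defined in the same way with all $k$ classes equal. Lev \cite{Lev} showed that $\cn(PSL(n,q))=n$ for $n\ge3$, $q\ge4$. The following corollary shows that the unitary groups behave differently. For $n=3$ it is part of \cite[Corollary 1.9]{Or}.

\begin{corollary}
If $n\ge4$, $q\ge q_0(n)$ and $\gcd(n,q+1)=1$, then
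$$\cn(PSU(n,q^2))=n+1,\qquad \ecn(PSU(n,q^2))=n+2 .$$
\end{corollary}

\begin{proof}
Here $G=S\times\Omega$ and $S=PSU(n,q^2)$. By Theorem \ref{T4}, a product of $n+1$ or more nontrivial classes of $S$ equals $S$ unless the classes are as in \eqref{exc}, and those classes are not all equal. Conversely, take $\rho\ne1$ and $\mu\in\Omega$ with $\mu^n\rho=1$. Then $\mu R(\rho)$ and $R(1)$ lie in $S$, and $I\notin(\mu R(\rho))^nR(1)$. This gives both lower bounds.
\end{proof}

\section{Class products in $GU(n,q^2)$ and $GL(n,q)$. Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{The characters of $GU(n,q^2)$ and $GL(n,q)$}
We recall the description of $\Irr(G)$ from \cite{Gr,LS}. Let $W=S_n$. The maximal tori of $G$ are identified with the groups
$$T_w=\{t\in(\bar\F_q^{\,*})^n\mid t_{w(i)}=t_i^Q\},\qquad w\in W .$$
A \emph{type} consists of a division of $\{1,\dots,n\}$ into blocks $B$, a permutation $v\in W$ which permutes the blocks and is increasing on each of them, and partitions $\pi_B$ of $|B|$ with $\pi_{vB}=\pi_B$.

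Let $W_0$ be the product of the symmetric groups of the blocks. Let $M$ be the tensor product of the Specht modules of the $\pi_B$, a one-row partition giving the trivial module. The element $v$ acts on $M$ by permuting the factors. Put $Z=\{(z_B)\mid z_{vB}=z_B^Q\}$, where $z_B\in\bar\F_q^{\,*}$. For $w\in W_0$, multiplying the coordinates in each block gives a map $\det:T_{wv}\to Z$. For a character $\theta$ of $Z$ put
\begin{equation}\label{chi}
\chi_\theta=\pm\frac1{|W_0|}\sum_{w\in W_0}\tr(wv\,|\,M)\;R_{T_{wv}}^G(\theta\circ\det).
\end{equation}
Here $R_T^G$ is Deligne--Lusztig induction, and the sign makes the degree positive. We call $\theta$ \emph{regular} if it does not factor through the group $Z'$ attached to a strictly coarser $v$-invariant division. The $\chi_\theta$ with regular $\theta$ are the irreducible characters of $G$. Each of them belongs to one type up to conjugation by $W$, and all characters of one type are obtained the same number of times.

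The rows of all the $\pi_B$ together form a partition $\nu=(\nu_1\ge\dots\ge\nu_r)$ of $n$, the \emph{shape} of $\chi_\theta$. Cutting each block into consecutive pieces according to these rows gives a Young subgroup $W_\nu\subset W_0$ normalized by $v$. Put $D=D(\nu)=\sum_{j<k}\nu_j\nu_k$. Then
$$\chi_\theta(1)=q^D\,\prod_{i=1}^n(1-Q^{-i})\Big/\prod(1-Q^{-lh}).$$
The last product is over the cycles of $v$ on the set of blocks, $l$ being the length of the cycle, and over the hook lengths $h$ of the corresponding partition.

Hook lengths in one row are distinct. So for $GL$ the numerator and the contribution of each row lie in $[0.28,1]$. For $GU$ the numerator lies in $[1,1.5]$ and the contribution of each row in $[0.68,1.76]$. Hence
\begin{equation}\label{deg}
2^{-r}\le\chi_\theta(1)/q^D\le4^r\qquad(r\ge2).
\end{equation}
The characters with $r=1$ are the $\theta\circ\det$. Under \eqref{det} they contribute $|\Omega|$ to $\bar N$.

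In the usual parametrization, an irreducible character is a partition-valued function on $\bar\F_q^{\,*}$ which is constant on orbits. If the shape is given, this amounts to choosing an invariant multiset for each row length. There are $|Q^k-Q^{k-1}|$ invariant multisets of size $k$. Therefore at most $(q+1)^r$ irreducible characters have shape $\nu$.

\subsection{Character values}
Let $A\in G$. Denote the lengths of its columns by $\mu_a$ and their eigenvalues by $\xi_a$. A \emph{table} of shape $\nu$ for $A$ is a matrix $x=(x_{ja})$ of non-negative integers with row sums $\nu_j$ and column sums $\mu_a$, subject to one condition. For each $j$, the sum $x_1+\dots+x_j$ of the first $j$ rows must be non-increasing along the columns $(\lambda,1),(\lambda,2),\dots$ of each eigenvalue. Put
$$f(x)=\sum_{j<k}x_j\cdot x_k .$$

An \emph{ordering} is a list $t=(t_1,\dots,t_n)$ of the eigenvalues of $A$ with their multiplicities. A table distributes the eigenvalues among the rows of $\nu$, and hence among the blocks. So it lies over a $W_0$-orbit $\cO$ of orderings. We call $\cO$ \emph{stable} if it is preserved by $t\mapsto v(t^Q)$. In that case $z_\cO=\det t\in Z$ does not depend on $t\in\cO$.

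\begin{lemma}\label{val}
For every $\theta$, regular or not,
$$\chi_\theta(A)=\pm\sum_{\cO\ \mathrm{stable}}\theta(z_\cO)\,p_\cO(Q),$$
where the sign is that of \eqref{chi} and the polynomials $p_\cO$ do not depend on $\theta$. The coefficients of $p_\cO$ are bounded in absolute value by those of $\sum_{x\text{ over }\cO}P_x$. Here $P_x$ is a monic polynomial of degree $f(x)$ with non-negative coefficients, and $\sum_xP_x(1)\le n!/\prod\nu_j!$.
\end{lemma}

\begin{proof}
Let $u$ be a unipotent matrix of size $k$, and let $H(u)$ be the complex cohomology ring of its Springer fiber, graded by half the degree. It is an $S_k$-equivariant quotient of the coinvariant algebra of $S_k$ \cite{DP}. The graded trace of $w\in S_k$ on $H(u)$, evaluated at $Q$, is the Green function of $T_w$ at $u$. For the unitary groups this is Ennola duality \cite{HS,Ka}.

Let $u_\lambda$ have the Jordan type of $A$ at $\lambda$. For an ordering $t$ put $H_t=\bigotimes_\lambda H(u_\lambda)$. We regard $H_t$ as a quotient of $\mathbb C[X_1,\dots,X_n]$, the variable $X_i$ belonging to the factor with $\lambda=t_i$. The group $W$ acts on $H=\bigoplus_tH_t$, and $H$ is a quotient of the regular representation. The rings $H_t$ and $H_{t^Q}$ are the same quotient of the polynomial ring. The identity maps between them define an operator $\Phi$ on $H$ which has finite order and commutes with $W$.

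The character formula \cite[Theorem 4.2]{DL} now reads
$$R_{T_w}^G(\vartheta)(A)=\sum_{t}\vartheta(t)\sum_iQ^i\tr(w\Phi\,|\,H_t^i),$$
where $t$ runs over the orderings which lie in $T_w$. Put $H_\cO=\bigoplus_{t\in\cO}H_t$. Substitution in \eqref{chi} gives the required formula with
\begin{equation}\label{pO}
p_\cO(y)=\sum_iy^i\,\tr\bigl(v\Phi\,\big|\,(H^i_\cO\otimes M)^{W_0}\bigr).
\end{equation}
Since $M$ has a nonzero $W_\nu$-fixed vector, the $i$-th coefficient is at most $\dim(H^i_\cO)^{W_\nu}$ in absolute value. Moreover, $\dim H^{W_\nu}\le|W:W_\nu|$.

It remains to find the Hilbert polynomial of $H_\cO^{W_\nu}$. This space is a sum, over the distributions of the eigenvalues among the rows, of tensor products of spaces $H(u_\lambda)^{Y}$ with $Y$ a Young subgroup. By the $GL$ case of the formula above, the Hilbert polynomial of $H(u)^Y$ at a prime power $y$ counts the $u$-invariant flags over $\F_y$ with the dimensions given by $Y$.

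By Birkhoff's formula (see \cite{Bu}), a module with column lengths $b_1\ge b_2\ge\cdots$ has
$$\prod_a y^{\,e_{a+1}(b_a-e_a)}\binom{b_a-e_{a+1}}{e_a-e_{a+1}}_y$$
submodules with column lengths $e_1\ge e_2\ge\cdots$, where $e_a\le b_a$. This polynomial is monic of degree $\sum e_a(b_a-e_a)$. So the flags whose $j$-th member has column lengths $x_1+\dots+x_j$ are counted by a monic polynomial $P_x$ of degree $f(x)$.
\end{proof}

\begin{lemma}\label{CS}
Every table satisfies $f(x)\le(1-s(A)/n)D$. If all columns of $A$ have the same length, then equality holds if and only if every row of $x$ is constant.
\end{lemma}

\begin{proof}
Let $d=n-s(A)=\max\mu_a$. By the Cauchy--Schwarz inequality,
$$2f(x)=\sum_{j,a}x_{ja}(\mu_a-x_{ja})\le d\sum_{j,a}\Bigl(x_{ja}-\frac{x_{ja}^2}{\mu_a}\Bigr)\le d\sum_j\Bigl(\nu_j-\frac{\nu_j^2}n\Bigr)=\frac{2dD}n .$$
The case of equality is read off from the same computation.
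\end{proof}

In one situation we shall need the exact leading term.

\begin{lemma}\label{lead}
Suppose that all columns of $A$ have the same length, and that their number divides every $\nu_j$. Let $x$ be the table with constant rows, and let $\cO$ be the orbit under it. Then $\cO$ is stable, and the leading term of $p_\cO(y)$ is $\sgn(v)\,y^f$, where $f=(1-s(A)/n)D$.
\end{lemma}

\begin{proof}
The $W_\nu$-orbit of orderings given by $x$ is preserved by $v$ and by $t\mapsto t^Q$, so $\cO$ is stable. By Lemma \ref{CS} and the proof of Lemma \ref{val}, the top degree of $H^{W_\nu}$ is $f$, and $(H^f)^{W_\nu}$ is a line supported on this $W_\nu$-orbit.

By Young's rule, $\operatorname{Ind}_{W_\nu}^{W_0}1$ contains $M$ once. Each of its other constituents has a vector fixed by some $W_{\nu'}$ with $D(\nu')<D$, so by Lemma \ref{CS} it does not occur in $H^f$. The $W_\nu$-invariant linear form on $M$ is $v$-invariant. It therefore identifies $(H^f\otimes M)^{W_0}$ with the line $(H^f)^{W_\nu}$, compatibly with $v\Phi$.

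Let $\sigma_j$ be the sum of the variables $X_i$ in the $j$-th row of $\nu$. For $y_j\in\mathbb C$, the polynomial $(\sum y_j\sigma_j)^f$, taken in each $H_t$ of our $W_\nu$-orbit, is an element of this line. It is fixed by $\Phi$.

By \cite{DP}, $H(u)$ is the coordinate ring of the scheme-theoretic intersection of the diagonal matrices with the closure of the nilpotent class of transposed type. This closure contains the nilpotent cone of the Levi subalgebra whose block sizes are the column lengths. Hence $H_t$ maps onto the tensor product of the coinvariant algebras of the groups $S_{\mu_a}$. We may let the $a$-th factor receive $x_{ja}$ variables from the $j$-th row. By the formula for the degree of a partial flag variety, the image of $(\sum y_j\sigma_j)^f$ is a fixed nonzero element multiplied by
$$\prod_{j<k}(y_j-y_k)^{x_j\cdot x_k}.$$
So the exchange of two rows of equal length $\nu_j$ acts on our line by $(-1)^{x_j\cdot x_j}=(-1)^{\nu_j}$. This is its sign as an element of $W$, and $v$ is a product of such exchanges.
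\end{proof}

\subsection{Character ratios. Proof of Theorem \ref{T2}}

\begin{proposition}\label{ratio}
If $\chi\in\Irr(G)$ has shape $\nu$, then for all $A\in G$
$$|\chi(A)|/\chi(1)\le\bigl(16n^2q^{-s(A)}\bigr)^{D/n}.$$
\end{proposition}

\begin{proof}
We may assume that $r\ge2$. Put $\ell=n-\nu_1$. Then $r\le\ell+1\le2\ell$, $n!/\prod\nu_j!\le n^\ell$, and $2D=n^2-\sum\nu_j^2\ge n\ell$. By Lemmas \ref{val} and \ref{CS} and by \eqref{deg},
$$|\chi(A)|/\chi(1)\le2^rn^\ell q^{-s(A)D/n}\le(4n)^{2D/n}q^{-s(A)D/n}.\qedhere$$
\end{proof}

The hypotheses of Theorems \ref{T1} and \ref{T2} persist when one more matrix is added. So in both theorems it suffices to show that \eqref{det} implies $\bar N\ne0$.

Assume the hypothesis of Theorem \ref{T2}. For each $A_i$ use the better of Proposition \ref{ratio} and the trivial bound. The term of \eqref{B} given by a character with $\ell=n-\nu_1\ge1$ is then at most
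$$16^rq^{2D}q^{-(2n+24)D/n}\le16^{\ell+1}q^{-12\ell}$$
in absolute value. At most $2^{\ell-1}(q+1)^{\ell+1}$ characters have a given $\ell$. Since $32(q+1)q^{-12}\le3/128$, we obtain
$$\bigl|\bar N-|\Omega|\bigr|\le8(q+1)\sum_{\ell\ge1}\bigl(32(q+1)q^{-12}\bigr)^\ell\le\tfrac{24}{125}(q+1)<q-1\le|\Omega| .$$
This proves Theorem \ref{T2}.

\subsection{Structure constant estimate}
From now on in \S2 we assume \eqref{det} and $\sum s_i\ge2n$. We may also assume that no $A_i$ is scalar. The constants in $O(\cdot)$ depend only on $n$ and $m$; the dependence on $m$ is removed in \S2.5.

Let $x=(x^1,\dots,x^m)$ be tables of shape $\nu$ for $A_1,\dots,A_m$. Write $\xi_{ia}$ for the eigenvalues of the columns of $A_i$, and put
$$E(x)=(m-2)D-\sum_if(x^i),\qquad \zeta_j=\prod_{i,a}\xi_{ia}^{\,x^i_{ja}} .$$
Let $\kappa(x)\le r$ be the largest number of sets in a partition of $\{1,\dots,r\}$ such that the $\zeta_j$ have product $1$ over each set.

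By Lemma \ref{val}, $\bar N$ is a sum of a bounded number of \emph{terms}, one for each type and each tuple of stable orbits $\cO_1,\dots,\cO_m$. Up to a constant depending on the type, the term equals
\begin{equation}\label{term}
\frac{p_{\cO_1}(Q)\cdots p_{\cO_m}(Q)}{\chi(1)^{m-2}}\sum_{\theta\text{ regular}}\theta(z),\qquad z=z_{\cO_1}\cdots z_{\cO_m}.
\end{equation}
To this term we attach a tuple $x$ over $(\cO_i)$ with the least $E(x)$. The first factor of \eqref{term} is $O(q^{-E(x)})$.

By inclusion--exclusion, the second factor is a bounded combination of complete character sums over $Z$ and over the groups $Z'$ of coarser divisions. Such a sum vanishes unless $z$ maps to $1$ in that group. If it does, then the division has at most $\kappa(x)$ blocks, and the group has order $O(q^{\kappa(x)})$. Thus
\begin{equation}\label{est}
\text{the term \eqref{term} is } O\bigl(q^{\kappa(x)-E(x)}\bigr).
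\end{equation}

To bound $E(x)$, number the columns of each $A_i$ so that $\mu_{i1}\ge\mu_{i2}\ge\dots\ge\mu_{ik_i}$, keeping the columns of each eigenvalue in their natural order. Consider the star-shaped graph with a center and $m$ legs, the $i$-th leg having the vertices $(i,1),\dots,(i,k_i-1)$. Let $(\,,\,)$ be its symmetric Cartan form, and put $b(\beta)=(\beta,\beta)/2$.

Let $\alpha$ be the vector with value $n$ at the center and $\sum_{c>a}\mu_{ic}$ at $(i,a)$. Let $\beta_j$ have value $\nu_j$ at the center and $\sum_{c>a}x^i_{jc}$ at $(i,a)$. Then $\alpha=\sum\beta_j$ and $(\beta_j,\beta_k)=(2-m)\nu_j\nu_k+\sum_ix^i_j\cdot x^i_k$. Therefore
\begin{equation}\label{E}
E(x)=-\frac12\sum_j(\beta_j,\alpha-\beta_j)=\sum_jb(\beta_j)-b(\alpha).
\end{equation}
The products of $\alpha$ with the basis vectors are $2n-\sum s_i$ and $\mu_{i,a+1}-\mu_{ia}$. They are all non-positive, so $\alpha$ is in the fundamental region.

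We use the following result of Crawley-Boevey \cite[Corollary 5.7 and Theorem 8.1 with $\lambda=0$]{CB}. \emph{Let $\alpha$ be a vector in the fundamental region whose support is the whole graph. Then $(\beta,\alpha-\beta)\le-2$ for all integer vectors $0<\beta<\alpha$, except possibly in three cases:}
\begin{itemize}
\item \emph{the graph is extended Dynkin with minimal positive imaginary root $\delta$, and $\alpha=h\delta$, $h\ge2$;}
\item \emph{the graph consists of two parts joined by one edge, and $\alpha=1$ at both ends of this edge;}
\item \emph{the graph consists of two parts joined by one edge; one part is extended Dynkin and $\alpha$ restricts to $h\delta$ on it, $h\ge2$; the edge joins an extending vertex of this part to a vertex where $\alpha=1$.}
\end{itemize}
Our $\alpha$ strictly decreases along the legs. So the second case does not occur, and in the third case $\alpha=h\delta+e$, where $e$ is the basis vector at the end of a leg. In both remaining cases $\sum s_i=2n$.

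\subsection{Proof of Theorem \ref{T1}}

\subsubsection*{The case when $\alpha$ is not exceptional}
By \eqref{E} we have $E(x)\ge r$ whenever $r\ge2$. Each character with $r\ge2$ therefore contributes $O(q^{-r})$ to \eqref{B}, and $\bar N=|\Omega|+O(1)$.

If $m>2n+1$, we apply this bound, which does not use \eqref{det}, to the first $2n+1$ matrices. They are not exceptional because their supports add up to more than $2n$. For the other matrices we use $|\chi(A_i)|\le\chi(1)$. So all constants may be taken to depend on $n$ only.

\medskip
In the exceptional cases, let $k$ be the value of $\delta$ at the center, so that $n=hk$. Let $\zeta$ be the value which $\zeta_j$ takes when $\beta_j=\delta$. On the extended Dynkin graph, the form $b$ is non-negative and vanishes only on $\mathbb Z\delta$. The values of $\delta$ decrease to zero in arithmetic progression along each leg.

\subsubsection*{The case $\alpha=h\delta$}
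All columns of $A_i$ have the same length, which is divisible by $h$. So $A_i$ is the sum of $h$ copies of a matrix $B_i$ of size $k$, and $\zeta=\prod\det B_i\in\Omega$ satisfies $\zeta^h=1$. If the order $l$ of $\zeta$ is less than $h$, we take the sum of $h/l$ copies of a solution for $l\delta$. We may therefore assume that $\zeta$ has order $h$.

By \eqref{E}, $E(x)=\sum b(\beta_j)$. Suppose that $\kappa(x)\ge2$, and consider a partition realizing $\kappa(x)$. The sum of the $\beta_j$ over one of its sets is not a multiple of $\delta$, because $\zeta$ has order $h$. So each set contains some $j$ with $b(\beta_j)\ge1$, and $E(x)\ge\kappa(x)$. If $\kappa(x)=1$, then $E(x)\ge\kappa(x)$ unless all $\beta_j\in\mathbb Z\delta$.

By \eqref{est}, up to $O(1)$ we need only the terms with all $\beta_j\in\mathbb Z\delta$. There is one such term for each type whose rows are all divisible by $k$, and its tables have constant rows. Apply Lemma \ref{lead} to each $A_i$ and to $I$. Since $\sum s_i=2n$, a character $\chi_\theta$ contributes
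$$\chi_\theta(1)^2\,\theta(z)\prod_iQ^{-s_iD/n}\,\bigl(1+O(q^{-1})\bigr)=\theta(z)\bigl(1+O(q^{-1})\bigr)$$
to this term. The error factor does not depend on $\theta$, and $\sum\theta(z)=O(q)$ because $\kappa(x)=1$. So the error factors change $\bar N$ by $O(1)$.

Let $G'$ be the group $GU(h,q^2)$ or $GL(h,q)$ of the same kind as $G$. Dividing all rows by $k$ and keeping $\theta$ gives a bijection from our characters to $\Irr(G')$. We have $z_B=\zeta^{|B|/k}$, so $\theta(z)$ is the scalar by which $\zeta I$ acts in the corresponding representation of $G'$.

The sum of these scalars over $\Irr(G')$ is the trace of translation by $\zeta$ on class functions. It equals the number of classes $C$ of $G'$ with $\zeta C=C$. These are the classes with characteristic polynomial $t^h-a$, $a\in\Omega$. Hence $\bar N=|\Omega|+O(1)$.

\subsubsection*{The case $\alpha=h\delta+e$}
Let $e$ lie on the first leg, next to the extending vertex $o$. The columns of $A_1$ then have lengths $h,\dots,h,h-1,1$, and the other $A_i$ are as in the previous case.

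Exactly one of the $\beta_j$, say $\beta_{j_0}=\gamma+e$, is nonzero at the end of the first leg. We have $b(\alpha)=1-h$ and $b(\gamma+e)=b(\gamma)+1-\gamma(o)$. So \eqref{E} gives
$$E(x)=b(\gamma)+\sum_{j\ne j_0}\bigl(b(\beta_j)+\beta_j(o)\bigr)\ge r-1 .$$
If equality holds, then $\gamma\in\mathbb Z\delta$, and each other $\beta_j$ either equals $\delta$ or vanishes at $o$. Those which vanish at $o$ add up to a multiple of $\delta$, so there are none. Thus $E(x)\ge r$ unless $\beta_j=\delta$ for all $j\ne j_0$.

If $\zeta\ne1$, then in the latter situation $\kappa(x)\le r-1$ for $r\ge2$. So again $\bar N=|\Omega|+O(1)$.

Let $\zeta=1$. By \eqref{det}, the last two columns of $A_1$ have the same eigenvalue. Its Jordan blocks have sizes $a+1,a,\dots,a,a-1$ for some $a\ge1$, with $a$ repeated $h-2$ times. So our tuple is the direct sum of a tuple with vector $2\delta+e$ and $h-2$ tuples with vector $\delta$, each satisfying \eqref{det}. The vector $\delta$ is not exceptional. We may therefore assume that $h=2$.

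Now all shapes other than $(n)$ and $(k,k)$ contribute $O(1)$. For the shape $(k,k)$ we have $E(x)\ge1$. Equality holds for exactly one tuple of tables, namely $(\beta_1,\beta_2)=(\delta,\delta+e)$, since the opposite order violates the monotonicity condition for tables. By Lemma \ref{val}, every $\chi_\theta$ of this shape, regular or not, satisfies
\begin{equation}\label{half}
|\chi_\theta(A_1)\cdots\chi_\theta(A_m)|/\chi_\theta(1)^{m-2}\le q^{-1}+O(q^{-2}).
\end{equation}

There are three types of shape $(k,k)$. The type with one block has $O(q)$ characters and contributes $O(1)$. Each of the two types with two blocks has $q^2/2+O(q)$ characters. For one of these two types, $\chi_\theta$ is induced from a linear character $\theta\circ\det$ of a parabolic subgroup. This subgroup is the stabilizer of a $k$-dimensional subspace, totally isotropic in the unitary case. For that type, the induced character formula and orthogonality on $Z$ show that the sum of $\prod_i\chi_\theta(A_i)$ over all $\theta$ is non-negative. There are $O(q)$ non-regular $\theta$. So by \eqref{half} that type contributes at least $-O(1)$, and the other type contributes at least $-q/2-O(1)$. Hence $\bar N\ge q/2-O(1)$.

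In every case $\bar N>0$ for large $q$. Theorem \ref{T1} is proved.

\section{Triple products with an elementary class. Proof of Theorem \ref{T3}}

In the rest of the paper $G=GU(n,q^2)$. We put $K=\F_{q^2}$ and $V=K^n$, with a Hermitian form $\langle\,,\rangle$ linear in the first argument. The elementary matrices of $G$ are the maps
\begin{equation}\label{elem}
y\mapsto y+\gamma\langle y,v\rangle v,\qquad v\ne0,\quad\gamma\in K^*,\quad\gamma+\bar\gamma+\gamma\bar\gamma\langle v,v\rangle=0 .
\end{equation}

\subsection{Necessity of the conditions}
We may assume that $B=A+u\varphi$, where $u=\gamma Av$ and $\varphi=\langle\,\cdot\,,v\rangle$. Let $\pi\in K[t]$ be the minimal polynomial of $\lambda$. Let $O$ be the localization of $K[t]$ at $\pi$, and put $O_j=O/\pi^j$. Consider
$$X_j=\{(y,x)\in O_j^n\times O_j\mid(t-A)y=xu\}$$
and the map $X_j\to O_j^2$ given by $(y,x)\mapsto(x,\varphi(y)-x)$. Let $N_j$ be its kernel, and let $L_j\subset O^2$ be the preimage of its image. Then $L_0=O^2$ and $\pi L_j\subset L_{j+1}\subset L_j$. Define $a_j$ and $b_j$ by
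$$L_j\cap(O\times0)=\pi^{a_j}O\times0,\qquad L_j\cap(0\times O)=0\times\pi^{b_j}O .$$
Each of $a_j$ and $b_j$ grows by $0$ or $1$ when $j$ grows by $1$.

The preimages in $X_j$ of the two coordinate axes are the kernels of $t-B$ and of $t-A$ on $O_j^n$. Their lengths are $\len N_j+j-a_j$ and $\len N_j+j-b_j$. The second kernel also has length $c_1(A,\lambda)+\dots+c_j(A,\lambda)$, and similarly for the first. Hence
\begin{equation}\label{sum}
\eps_1(\lambda)+\dots+\eps_j(\lambda)=b_j-a_j .
\end{equation}
This proves (a).

Let $\lambda$ be odd, and put $U=K[A]v$. By the Smith normal form,
$$\len X_j=j+\len\bigl((V/U)\otimes O_j\bigr),\qquad\len N_j=\len(U^\perp\otimes O_j),$$
where the tensor products are over $K[t]$. The form matches the Jordan blocks of $U^\perp$ at $\lambda$ with those of $V/U$ at $\lambda^{-q}$, and $\lambda^{-q}$ is again a root of $\pi$. So $X_j/N_j$ has length $j$, and $L_j$ has colength $j$ in $O^2$. It follows that the first coordinates of the elements of $L_j$ form the ideal $\pi^{j-b_j}O$. In particular $a_j\ge j-b_j$.

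Suppose that $\eps_{j+1}(\lambda)\ne0$. The two coordinates play symmetric roles, so let $a_{j+1}=a_j+1$ and $b_{j+1}=b_j$. If $a_j>j-b_j$, take $z\in L_j$ with first coordinate $\pi^{a_j-1}$. Then
$$\pi z-(\pi^{a_j},0)\in L_j\cap(0\times O)\subset L_{j+1}.$$
Since $\pi z\in L_{j+1}$, we get $(\pi^{a_j},0)\in L_{j+1}$, a contradiction. Thus $a_j+b_j=j$. By \eqref{sum}, $\eps_1(\lambda)+\dots+\eps_j(\lambda)\equiv j\pmod2$. This is (b).

Finally, let $A$ be semisimple with odd eigenvalues. The primary components of $V$ are then nondegenerate and mutually orthogonal. So there is $\lambda$ at which both $u$ and $\varphi$ have nonzero components over $\bar\F_q$. If $(B-\lambda)y=0$, then $\varphi(y)u$ lies in the image of $A-\lambda$, which forces $\varphi(y)=0$. Hence $\ker(B-\lambda)$ is a hyperplane in $\ker(A-\lambda)$. This proves (c).

\subsection{Bordered Hermitian matrices}
Extend the conjugation of $K$ to $\Lambda=K[t,t^{-1}]$ by $\bar t=t^{-1}$. An odd orbit is the set of roots of one prime of $\Lambda$. An even orbit is the set of roots of two primes exchanged by the conjugation. Fix an orbit, and now let $O$ be the completion of $\Lambda$ at this prime, or the product of the two completions.

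The fixed ring $O_0$ is a complete discrete valuation ring, and $O=O_0\otimes_{\F_q}K$. Let $\varpi$ be a uniformizer of $O_0$. The trace $O\to O_0$ is surjective, and every unit of $O_0$ is a norm. Consequently every Hermitian matrix over $O$ with nonzero determinant is congruent to a diagonal matrix of powers of $\varpi$. We call the partition formed by the positive exponents its \emph{type}. For the same reason, a nondegenerate Hermitian form with values in $O[\varpi^{-1}]/O$ on a finite $O$-module is determined by the module up to isometry (cf.\ \cite{Wa}).

Put $e=2$ for an odd orbit and $e=1$ for an even one. In both cases $\varpi^e=\eta\bar\eta$ for some $\eta\in O$. The next lemma concerns corners of Hermitian matrices, whose statistics over local fields are studied in \cite{SVP}. We denote the column lengths of a partition $\alpha$ by $\alpha'_j$.

\begin{lemma}\label{loc}
Let $\alpha,\beta$ be partitions, and put $\eps_j=\beta'_j-\alpha'_j$. Suppose that all $|\eps_j|\le1$, and that every finite maximal run of zeros in $(\eps_1,\eps_2,\dots)$ has length divisible by $e$. Then there is a Hermitian matrix
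$$H'=\begin{pmatrix}H&x\\x^*&z\end{pmatrix}$$
over $O$, with $x$ a column, such that $H$ has type $\alpha$ and $H'$ has type $\beta$. If $\alpha=\beta$ and $\alpha_1\ge e$, then $x$ can be chosen nonzero in $\coker H$.
\end{lemma}

\begin{proof}
We make two remarks. First, the statement is symmetric in $\alpha$ and $\beta$. Indeed, bordering $H'$ by the last basis vector, with $0$ in the corner, gives a matrix of type $\alpha$. Second, we can add the same diagonal entry to $H$ and $H'$, and we can split off unit diagonal entries of $H$ from both. So $H$ can be given any size $\ge\alpha'_1$.

We use induction on $|\alpha|+|\beta|$. If $\alpha=\beta$, take $x=0$ and $z=1$. Let $\alpha\ne\beta$.

If $\eps_1\ne0$, we may assume that $\eps_1=1$. Delete the first column of both partitions, realize the new pair with $H$ of size $\alpha'_1$, and multiply $H'$ by $\varpi$.

If $\eps_1=0$, then $\eps_1=\dots=\eps_e=0$, and we may assume that $\eps_{e+1}\le0$. Delete the first $e$ columns of both partitions, and realize the new pair with $H\equiv0\bmod\varpi$. Since $\eps_{e+1}\le0$, we have $H'\not\equiv0\bmod\varpi$. The trace is surjective, so after adding a combination of the other basis vectors to the last one we may assume that $z$ is a unit. Enlarge $H$ to size $\alpha'_e$ by unit entries, and form
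$$\begin{pmatrix}\varpi^eH&\eta x\\ \bar\eta x^*&z\end{pmatrix}.$$
This matrix is congruent to $\varpi^e(H-xx^*/z)\oplus(z)$. After we add $\alpha'_1-\alpha'_e$ common diagonal entries $\varpi$, it realizes $(\alpha,\beta)$.

For the last assertion, take $H$ diagonal with first entry $\varpi^{\alpha_1}$, and let only the first coordinate $x_1$ of $x$ be nonzero. If $e=1$, take $x_1=(1,0)\in O_0\times O_0$ and $z=1$. If $e=2$, take $x_1=\varpi^{\alpha_1-1}$ and a unit $z\in O_0$ such that $z-\varpi^{\alpha_1-2}$ is a unit. Such a $z$ exists because $q>2$.
\end{proof}

We also need a description of the cokernel of a bordered matrix $\left(\begin{smallmatrix}T&u\\ \varphi&z\end{smallmatrix}\right)$ over $O$, with $T$ invertible over $O[\varpi^{-1}]$. The map $(y,w)\mapsto(y,\,w-\varphi T^{-1}y)$ identifies this cokernel with
\begin{equation}\label{cok}
\bigl\{(y,c)\in\coker T\times O[\varpi^{-1}]\ \big|\ c+\varphi T^{-1}y\in O\bigr\}\Big/\,O\cdot(u,\ z-\varphi T^{-1}u).
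\end{equation}
So it depends only on four data: the module $\coker T$, the class of $u$ in it, the functional $y\mapsto\varphi T^{-1}y\bmod O$, and the Schur complement $z-\varphi T^{-1}u$.

\subsection{Sufficiency of the conditions}
Assume (a)--(c). Choose $\iota,\gamma\in K^*$ with $\bar\iota=-\iota$ and $\gamma=-\rho\bar\gamma$, and put
$$F=\frac{\iota\,\det(t-B)}{\gamma\,\det(t-A)} .$$
Conjugation multiplies $\det(t-A)$ by $(-t)^{-n}/\det A$, and similarly for $B$. Hence $\bar F=F$.

Let $T=tA^{-1}-I$. Its cokernel over $\Lambda$ is $V$, with $t$ acting as $A$. Put $[y,y']=\iota\langle T^{-1}y,y'\rangle\in K(t)$. Since $(T^{-1})^*=-I-T^{-1}$, this defines a nondegenerate Hermitian form on $V$ with values in $K(t)/\Lambda$.

Take an orbit containing an eigenvalue of $A$ or $B$, and apply Lemma \ref{loc} to the Jordan types $\alpha$ and $\beta$ of $A$ and $B$ there. Both $z-x^*H^{-1}x$ and $F$ are fixed by conjugation and have valuation $|\beta|-|\alpha|$. After rescaling the last basis vector, we may therefore assume that
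$$z-x^*H^{-1}x=F .$$
Choose an isometry from $\coker H$, with the form $y'^*H^{-1}y$, onto the component of $V$ belonging to this orbit. Let $v\in V$ be the sum over all such orbits of the images of $x$. If $A$ and $B$ are conjugate, then (c) and the last assertion of Lemma \ref{loc} allow us to arrange that $v\ne0$.

By construction, the rational function $[v,v]+F$ has no poles outside $\{0,\infty\}$. It is regular at $0$ and $\infty$ as well, so it is constant. Its values at $\infty$ and at $0$ give
$$[v,v]+F=\iota/\gamma,\qquad 1+\gamma\langle v,v\rangle=\rho .$$
By the second equality and \eqref{elem}, the matrix $R=I+\gamma\langle\,\cdot\,,v\rangle v$ is unitary of determinant $\rho$.

Border $T$ by the column $v$, the row $\iota\langle\,\cdot\,,v\rangle$ and the corner entry $\iota/\gamma$. The resulting matrix has the same cokernel as $t-AR$, and its Schur complement is $F$. So $AR$ and $B$ have the same characteristic polynomial. By \eqref{cok}, at each of our orbits this cokernel is isomorphic to $\coker H'$. Thus $AR$ is conjugate to $B$. If $A$ and $B$ are not conjugate, this forces $v\ne0$. In all cases $R\in R(\rho)$, and Theorem \ref{T3} is proved.

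\section{Products of more than $n$ classes. Proof of Theorem \ref{T4}}

Throughout this section $q$ is large in terms of $n$. Let $\cH$ be the set of unitary matrices, of any size, having an eigenvalue outside $\Omega$. We use the following consequences of \cite[Theorems 1.3 and 5.1]{Or} for non-scalar classes satisfying \eqref{det}.
\begin{itemize}
\item[(O2)] In dimension $2$, a product of three classes contains $I$, except possibly when two of them are diagonalizable with eigenvalues in $\Omega$ and the third is a Jordan block.
\item[(O3)] In dimension $3$, a product of $m$ classes contains $I$ if $m\ge5$, or if $m=4$ and one of the classes lies in $\cH$.
\end{itemize}

\subsection{Multiplication by elementary classes}
A \emph{step} with parameter $\rho$ is a passage from $A$ to a matrix of $A^GR(\rho)$. Consider a nontrivial change of Jordan form within $G$ which multiplies the determinant by $\rho$. By Theorem \ref{T3}, it is a step if at each eigenvalue it is trivial or one of the following. The sequence $(\eps_j)$ is shown on the right, without its final zeros.
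\begin{center}
\begin{tabular}{ll}
adding or deleting one block & $\pm(1,\dots,1)$\\
$J_a\to J_1\oplus J_1$, $a\ge2$ & $(1,-1,\dots,-1)$\\
$J_a\oplus J_a\to J_b$, $b>a$ & $(-1,\dots,-1,1,\dots,1)$\\
$J_2\to J_3$ & $(0,0,1)$\\
$J_3\oplus J_1\to J_4$ & $(-1,0,0,1)$
\end{tabular}
\end{center}

By the \emph{top blocks} of a matrix we mean one largest block for each eigenvalue. Their total size is the degree of the minimal polynomial. A \emph{fresh summand} of size $d\ge2$ is a matrix whose eigenvalues form one orbit of length $d$ not met before in the argument. It lies in $\cH$, and it can be given any determinant in $\Omega$. Indeed, about $q^{d-1}$ solutions of $\lambda^{Q^d}=\lambda$ give a prescribed value of $\lambda^{1+Q+\dots+Q^{d-1}}$, and only $O(q^{d-2})$ of them have shorter orbits. So a step which adds a fresh summand can be made with any parameter.

\begin{lemma}\label{hyp}
The product of two non-scalar classes of a unitary group meets $\cH$.
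\end{lemma}

\begin{proof}
For a non-scalar $A$ there is an isotropic vector $x$ with $\langle Ax,x\rangle\ne0$. Otherwise, in an orthonormal basis, take $x=e_i+ce_j$ with $c\bar c=-1$. The equation $c\langle Ax,x\rangle=0$ has degree at most $2$ in $c$ and has $q+1$ solutions. This forces $A_{ij}=A_{ji}=0$ and $A_{ii}=A_{jj}$.

Choose such vectors $x_1,x_2$ for $A_1,A_2$, and put $c_i=\langle A_ix_i,x_i\rangle$ and $\mu=c_1/\bar c_2$. Rescaling $x_1$ multiplies $\mu$ by an arbitrary element of $\F_q^*$, so we may assume that $\mu\notin\Omega$. The pairs $(x_1,A_1x_1)$ and $(A_2x_2,\mu x_2)$ have the same nonsingular Gram matrix. By Witt's theorem, some conjugate of $A_1$ maps $A_2x_2$ to $\mu x_2$.
\end{proof}

\begin{lemma}\label{peel}
Let $n\ge4$ and $s(A)\ge2$. Let $d$ be the degree of the minimal polynomial of $A$, and let $a\ge0$ be the multiplicity of $1$ as its root. The following hold for arbitrary parameters of the steps.
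\begin{itemize}
\item[(a)] If $A$ has a block $J_1(1)$, or $d\ge4$, or $(d,a)=(3,0)$, then one step leads to $I_1\oplus B$ with $B\in\cH$.
\item[(b)] If $d\ge4$ and $a\ge1$, then one step leads to $I_2\oplus B$ with $B\in\cH$.
\item[(c)] If \textup{(a)} does not apply, then two steps lead to $I_2\oplus B$ with $B\in\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A=I_1\oplus A'$, then $A'$ is not scalar. To obtain (a), replace the top blocks of $A'$ by a fresh summand.

Let $d\ge4$ or $(d,a)=(3,0)$. Delete the top blocks at all eigenvalues other than $1$. If $a\le1$, add $J_1(1)$ and a fresh summand of size $d-a-1$. If $a\ge2$, replace $J_a(1)$ by $I_2$ and add a fresh summand of size $d-2$. This proves (a) and (b).

For (c) it suffices to reach the hypothesis of (b) in one step. There is no block $J_1(1)$, and either $(d,a)=(2,0)$, or $d\le3$ and $a\ge2$. To \emph{insert} $\tau\in\Omega$ into a Jordan form will mean to lengthen a largest block at $\tau$ by one, or to add $J_1(\tau)$ if there is no such block. Below, $\tau$ is dictated by the determinant.

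If $(d,a)=(2,0)$, then each top block occurs at least twice, because $s(A)\ge2$. Delete the top blocks, and insert $1$ and then $\tau$.

If $a\ge2$ and there are at least two blocks at $1$, replace the top blocks by a fresh summand.

Otherwise $A=J_2(1)\oplus\sigma I_{n-2}$ with $\sigma\ne1$. Delete one $J_1(\sigma)$ and insert $\tau$.

Each of these changes is made of the moves listed above. Each gives a matrix with eigenvalue $1$ whose minimal polynomial has degree at least $4$.
\end{proof}

\subsection{The case $s_1=\dots=s_{n+1}=1$}
After collecting the scalar factors, we must decide whether
$$\omega I\in R(\rho_1)\cdots R(\rho_{n+1}),\qquad\text{where }\rho_1\cdots\rho_{n+1}=\omega^n .$$
If $\omega=1$, then (O3) gives a solution inside $GU(3,q^2)$. Let $\omega\ne1$.

Suppose that at least two of the $\rho_i$ differ from $\omega$, say $\rho_1$ and $\rho_{n+1}$. For $1\le j\le n$ put $\tau_j=\rho_1\cdots\rho_j\,\omega^{1-j}$. Let $B_j$ be obtained by inserting $\tau_j$ into $\omega I_{j-1}\oplus I_{n-j}$, in the sense of the last proof. Since $\tau_1\ne\omega$ and $\tau_n=\omega/\rho_{n+1}\ne1$, we have $B_1\in R(\rho_1)$ and $B_n\in\omega R(\rho_{n+1}^{-1})$.

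In passing from $B_j$ to $B_{j+1}$, we have $\eps_1(\omega)=1$ and $\eps_1(1)=-1$. The only other entries which can be nonzero are $\eps_2(\omega)$, $\eps_2(1)$, and $\eps_1$ at other eigenvalues. They all lie in $\{0,\pm1\}$. So by Theorem \ref{T3} this is a step with parameter $\rho_{j+1}$, and we have a solution.

Otherwise $n$ of the $\rho_i$ equal $\omega$, and the remaining one equals $1$. This is \eqref{exc} with $\rho=\omega$. To show that there is no solution, put
$$C_k=J_2(\omega)\oplus\omega I_{k-2}\oplus I_{n-k},\qquad 2\le k\le n .$$
We prove by induction that $C_k\notin R(\omega)^k$; the case $k=n$ is what we need. Suppose that $C_k\in BR(\omega)$ with $B\in R(\omega)^{k-1}$. The eigenvalue $1$ of $B$ has multiplicity at least $n-k+1$. By Theorem \ref{T3}(a), $B$ has at least $k-2$ blocks at $\omega$. Since $\det B=\omega^{k-1}$, the multiplicity of $\omega$ is exactly $k-1$.

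So the column lengths of $B$ at $\omega$ are $(k-1)$ or $(k-2,1)$, while those of $C_k$ are $(k-1,1)$. The first possibility contradicts Theorem \ref{T3}(b). The second means that $k\ge3$ and $B$ is conjugate to $C_{k-1}$, which contradicts the induction hypothesis.

\subsection{End of proof of Theorem \ref{T4}}
If $m>n+1$, we repeatedly use Lemma \ref{hyp} to replace two classes by one class from $\cH$. A tuple containing a class from $\cH$ is not of the form \eqref{exc}. So we may assume that $m=n+1$.

We argue by induction on $n$. By (O2), (O3) and the induction hypothesis, the following holds in each dimension $n'$ with $2\le n'<n$. A product of $n'+1$ non-scalar classes satisfying \eqref{det} contains $I$ if one of the classes lies in $\cH$. We apply this in the following form.

\medskip
\noindent(R) \emph{Let $j\in\{1,2\}$. Suppose that the product of $j+1$ of our classes contains $I_j\oplus B$ with $B\in\cH$. Suppose also that each of the other classes contains a matrix $I_j\oplus A'$ with $A'$ non-scalar. Then $I\in A_1^G\cdots A_{n+1}^G$.}
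\medskip

Order the matrices so that $s_1\ge s_2\ge\cdots$. By Theorem \ref{T1} and \S4.2, we may assume that $\sum s_i\le2n-1$ and $s_1\ge2$. Then at least three of the $s_i$ equal $1$, and $s_1+s_2+s_3\le n+1$.

\subsubsection*{The case $s_2\le(n-2)/2$}
Move the scalar factors into $A_1$, so that $\rk(A_i-I)=s_i$ for $i\ge2$. Each of these $A_i$ has the form $I_2\oplus A'$ with $A'$ non-scalar. Apply Lemma \ref{peel} to $A_1$, and then (R).

\medskip
From now on $s_2\ge(n-1)/2$. There are two possibilities. Either $s_3=1$ and $s_1+s_2\le n$, or $n\ge5$ and the supports are $\frac{n-1}2,\frac{n-1}2,2,1,\dots,1$.

\subsubsection*{The case $s_3=2$}
Normalize all the matrices so that $\rk(A_i-I)=s_i$. The product must then contain a certain scalar matrix $\omega I$. By (O3), the product of three of the elementary classes contains $(\omega)\oplus P\oplus I_{n-3}$, where $P$ is a fresh summand of size $2$. Each of the other matrices has a block $J_1(1)$. Remove the first coordinate. In dimension $n-1$ the supports add up to
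$$\tfrac{n-1}2+\tfrac{n-1}2+2+2+(n-5)=2(n-1),$$
so Theorem \ref{T1} applies.

\subsubsection*{The case $s_3=1$, $n\ge5$}
We may assume that $A_3,\dots,A_{n+1}$ are elementary. A scalar factor can still be moved between $A_1$ and $A_2$.

Suppose that one of $A_1,A_2$ has a summand $\lambda I_2$. Since $n\ge5$, this summand can be chosen with a non-scalar complement. Normalize so that $\lambda=1$, apply Lemma \ref{peel} to the other matrix, and use (R). So assume that neither matrix has such a summand.

Suppose that each of $A_1,A_2$ has a summand of size $2$ which is a Jordan block or lies in $\cH$. The complements of these summands are not scalar. By (O2) and Lemma \ref{hyp}, $A_1^GA_2^G$ contains $B_0\oplus B$, where $B\in\cH$ and $B_0$ is a non-scalar matrix of size $2$ with eigenvalue $1$. If $B_0$ is diagonalizable, use (R) with $j=1$. If $B_0=J_2(1)$, use Lemma \ref{peel}(b) and then (R) with $j=2$.

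In the remaining situation one of the two matrices, call it $A$, has no summand of either kind. Let $\lambda$ be an eigenvalue of $A$ with $k=n-s(A)\ge(n-1)/2$ blocks. The orbit of $\lambda$ has length at most $2$. If it had length $2$, all blocks at $\lambda$ would have size at least $2$, and $4k\le n$, which is false. So $\lambda\in\Omega$. At $\lambda$ there is at most one block of size $1$, and none of size $2$. Since $3k>n$ and $k\ge2$, there is a block $J_1(\lambda)$ and a block of size at least $3$.

It follows that Lemma \ref{peel}(a) applies to every scalar multiple of $A$. Moreover $3k-2\le n$, so $k<n/2$. Hence $A=A_1$ and $s_2<n/2$. We can therefore normalize $A_2$ to the form $I_1\oplus A'$ with $A'$ non-scalar, and use (R) with $j=1$.

\subsubsection*{The case $s_3=1$, $n=4$}
Here $s_1=s_2=2$. We must join $A=A_1$ to $B=A_2^{-1}$ by three steps with prescribed parameters. Make one step from each end, replacing the top blocks by a fresh summand. We get matrices $A'$ and $B'$ which are not conjugate and have one block for each eigenvalue, of size at most $2$. By Theorem \ref{T3} they are joined by a step, unless one has a block $J_2(\lambda)$ and the other has $J_1(\lambda)$. The parameter of this middle step is the right one by \eqref{det}.

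Suppose, by symmetry, that $A'$ has $J_2(\lambda)$ and $B'$ has $J_1(\lambda)$. Then $A=J_2(\lambda)\oplus J_2(\lambda)$, and $\lambda$ is the only odd eigenvalue of $A'$. By Theorem \ref{T3}, it suffices to choose another $B'$ which has one block for each eigenvalue and whose block at $\lambda$ has size at least $2$. The matrix $B$ has two blocks at $\lambda$, the smaller one of size $1$. There are three possibilities.
\begin{itemize}
\item $B=\lambda I_2\oplus C$ with $C$ non-scalar. Replace $\lambda I_2$ by $J_2(\lambda)$, and replace $C$ by a fresh summand.
\item $B=J_2(\lambda)\oplus J_1(\lambda)\oplus J_1(\sigma)$. Replace the last two blocks by a fresh summand.
\item $B=\lambda I_2\oplus\sigma I_2$, or $B=J_3(\lambda)\oplus J_1(\lambda)$, in which case we put $\sigma=\lambda$. Take $B'$ with minimal polynomial $(t-\lambda)^2(t-\sigma)(t-\tau)$, where $\tau\in\Omega$ is dictated by the determinant.
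\end{itemize}
Each of these changes is made of the moves listed in \S4.1. Theorem \ref{T4} is proved.

\end{document}
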